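\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Bc}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\title{The growth of the boundary Harnack constant on nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u,v$ solve the same elliptic equation in divergence form, let $v$ vanish on the zero set of $u$, and let the doubling index of $u$ be at most $N$. For H\"older continuous coefficients we bound the Lipschitz norm of $v/u$ by $\exp(CN\log N)$ in dimension $n\ge3$ and by $\exp(CN)$ in the plane. Both rates are optimal in this class. We also extend the regularity theory of the ratio to coefficients which are less than Lipschitz.

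The proofs replace compactness by a stable form of Murdoch's division lemma, which we derive from the Ohsawa--Takegoshi extension theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $u$ and $v$ be weak solutions of
\begin{equation}\label{eq}
\dv(A\nabla u)=0\qquad\text{in }B_1\subset\R^n,\quad n\ge2,
\end{equation}
where $A$ is symmetric and $\lambda I\le A\le\Lambda I$ with $\lambda>0$. When $v$ vanishes on $Z(u)=\{u=0\}$, one expects the ratio $w=v/u$ to be regular across $Z(u)$, singular points included. Statements of this kind are called \emph{boundary Harnack principles on nodal domains}.

For harmonic functions the subject begins with Mangoubi \cite{Mang} and with Logunov and Malinnikova \cite{LM1,LM2}, who showed that $w$ is analytic. For Lipschitz coefficients, Lin and Lin \cite{LL} obtained H\"older continuity with a small exponent. Terracini, Tortone and Vita \cite[Theorem 1.1]{TTV} proved that, if $w$ is known to be in $C^{0,\alpha}_{\rm loc}$ for some $\alpha<1$, then
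\begin{equation}\label{old}
\|w\|_{C^{0,\alpha}(B_{1/2})}\le C\|v\|_{L^2(B_1)},
\end{equation}
uniformly in the class $\mathcal S_{N_0}$ of normalized solutions $u$ with Almgren frequency at most $N_0$. Estimates in $C^{1,\alpha}$ were proved in the plane in \cite{TTV2}, and a priori for product structures in \cite{Fio}. Recently Vita \cite{Vit} removed the a priori assumption from \eqref{old}. He proved uniform $C^{1,\alpha}$ estimates in every dimension for Lipschitz $A$, and $C^{k,\alpha}$ estimates for $A\in C^{k-1,\alpha}$, $k\ge2$.

The uniform estimates of \cite{TTV,TTV2,Fio,Vit} come from compactness arguments. As far as we know, no rate was available for the growth of the constant in \eqref{old} with the frequency. The purpose of this paper is to find that rate.

\subsection{Main results}
Write $M_f(x,r)=\sup_{B_r(x)}|f|$ and $M_f(r)=M_f(0,r)$, and let $N\ge2$ be an integer. A nontrivial solution $u$ is \emph{$N$-doubling} in an open set if
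\[
M_u(x,2r)\le2^NM_u(x,r)
\]
for all balls $B_{2r}(x)$ contained in that set. We put
\[
\mathcal D_N=\{u:\ u\text{ solves \eqref{eq}, is $N$-doubling in }B_{3/4},\text{ and }\|u\|_{L^2(B_{1/2})}=1\}.
\]
For Lipschitz $A$, the monotonicity formula gives $\mathcal S_{N_0}\subset\mathcal D_N$ with $N\le C(1+N_0)$; see \cite{GL} and \cite[Section 2.1]{TTV}. From now on $v$ solves the same equation as $u$, $Z(u)\subseteq Z(v)$, and $w=v/u$ outside $Z(u)$. Constants $c,C$ depend only on $n,\lambda,\Lambda$ and on the regularity parameters of the statement at hand. They never depend on $N$.

\begin{Theorem}[Lipschitz bounds for the ratio]\label{main}
Let $\beta\in(0,1]$, $[A]_{C^{0,\beta}(B_1)}\le L$ and $u\in\mathcal D_N$. Then $w$ extends to a $C^1$ function in $B_{1/2}$, and
\[
\|w\|_{C^{0,1}(B_{1/2})}\le\|v\|_{L^2(B_1)}\cdot
\begin{cases}\exp(CN)&\text{if }n=2,\\ \exp(CN\log N)&\text{if }n\ge3.\end{cases}
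\]
\end{Theorem}

Neither rate can be improved, even for the supremum of $w$.

\begin{Theorem}[Optimality]\label{sharp}
For all large $N$ the following hold.
\begin{enumerate}
\item[(i)] If $n\ge2$ and $A=I$, there are $u\in\mathcal D_N\cap\mathcal S_N$ and $v\not\equiv0$ such that $\sup_{B_{1/2}}|w|\ge\exp(cN)\|v\|_{L^2(B_1)}$.
\item[(ii)] If $n\ge3$ and $\beta\in(0,1)$, there are $A$ with $\frac12I\le A\le2I$ and $[A]_{C^{0,\beta}}\le1$, $u\in\mathcal D_N$ and $v\not\equiv0$ such that $\sup_{B_{1/2}}|w|\ge\exp(cN\log N)\|v\|_{L^2(B_1)}$.
\end{enumerate}
\end{Theorem}

For $s>0$, let $\mathcal C^s(B)$ consist of the bounded functions that lie, on every $B\cap B_r(x)$ with $x\in B$, within $Cr^s$ of a polynomial of degree at most $\lfloor s\rfloor$. The norm is the supremum plus the least such $C$. This is the usual H\"older space if $s$ is not an integer \cite{Cam}, and the Zygmund class otherwise.

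\begin{Theorem}[Other classes of coefficients]\label{range}
Let $u\in\mathcal D_N$ and $\|v\|_{L^2(B_1)}\le1$.
\begin{enumerate}
\item[(i)] If $A$ is measurable, then $|w|\le\exp(CN\log N)$ in $B_{2/3}\setminus Z(u)$.
\item[(ii)] If $A$ is continuous and $\alpha\in(0,1)$, then $\|w\|_{C^{0,\alpha}(B_{1/2})}\le r_*^{-\alpha}\exp(CN\log N)$. Here $r_*\le1$ is any radius such that $|A(x)-A(y)|\le N^{-CN}$ for $|x-y|\le r_*$.
\item[(iii)] If $s>0$ and $\|A\|_{\mathcal C^s(B_1)}\le L$, then $\|w\|_{\mathcal C^{s+1}(B_{1/2})}\le\exp(CN^2\log N)$.
\end{enumerate}
\end{Theorem}

Some comments are in order.
\begin{enumerate}
\item[(a)] In $\mathcal S_{N_0}$, $N_0\ge2$, estimate \eqref{old} holds for all $\alpha\le1$ with constant $\exp(CN_0)$ if $n=2$, which is optimal, and $\exp(CN_0\log N_0)$ if $n\ge3$. \emph{We do not know whether the logarithm is needed for Lipschitz coefficients.} The example in Theorem \ref{sharp}(ii) uses the failure of unique continuation, so it cannot be Lipschitz.
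\item[(b)] Theorem \ref{range}(iii) recovers the estimates of \cite{Vit} with an explicit constant, which we do not claim to be optimal. It also covers $0<s<1$ and the integer endpoints. For instance, $\nabla w$ is in the Zygmund class when $A$ is Lipschitz. The gain of one derivative is best possible: take $A=\operatorname{diag}(a(x_1),1,\dots,1)$, $u=x_2$ and $v=x_2\int_0^{x_1}a^{-1}$.
\end{enumerate}

The blow-up arguments of \cite{TTV,Vit} end with Murdoch's lemma \cite{Mur}: a polynomial vanishing on the real zeros of a harmonic polynomial is divisible by it. Our main tool is a stable version of this fact, with polynomial constants. Let $\Sp$ be the unit sphere of $\R^n$ and $\|q\|_\Sp=\max_\Sp|q|$, and let $\Bc_\rho$ denote balls of $\C^n$. For a polynomial $f$ with homogeneous parts $f_k$, put $\|f\|_\rho=\sum_k\rho^k\|f_k\|_\Sp$.

\begin{Theorem}[Stable division]\label{division}
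There are integers $K\ge n$ and $D_0$, depending only on $n$, with the following property. Let $D\ge D_0$, and let $U$ be a real homogeneous harmonic polynomial of degree $d\le D/8$ with $\|U\|_\Sp=1$. Let $h,g$ be real polynomials of degree at most $D$ such that
\[
\|h-U\|_\rho+\|g\|_\rho\le D^{-K}\rho^d\qquad\text{for }1\le\rho\le D^K.
\]
Suppose that some continuous $u:B_2\to\R$ satisfies $|u-h|\le D^{-KD}$ in $B_2$, and that $|g|\le D^{-KD}$ on $Z(u)$. Then
\begin{enumerate}
\item[(i)] $|g|\le\max\{|h|,D^{-D}\}$ in $\Bc_3$;
\item[(ii)] there is a holomorphic $Q$ in $\Bc_{1/(100D)}$ with $|Q|\le1$ and
\[
|g-Qh|\le D^{1-D/(2d)}|h|+D^{-D/4},
\]
where the first term is absent if $d=0$.
\end{enumerate}
\end{Theorem}

Up to the scale $N^{-CN}$ the constant in the H\"older estimates is simply paid. Below that scale, $u$ is almost homogeneous except on $CN$ ranges of scales, each of which costs a power of $N$. Everywhere else Theorem \ref{division} improves the approximation of $v$ by polynomial multiples of $u$. Approximation by such multiples goes back to De Silva and Savin \cite{DS1} and is also the basis of \cite{Vit}.

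\subsection{Structure of the paper}
Section \ref{s:class} proves the boundedness of the ratio. Section \ref{s:step} counts the bad scales and contains the improvement step. Theorems \ref{range} and \ref{main} are completed in Sections \ref{s:schauder} and \ref{s:lip}, and Section \ref{s:ex} gives the examples. Theorem \ref{division} is proved in Section \ref{s:div}, independently of the rest.

\section{The class $\mathcal D_N$ and local boundedness of the ratio}\label{s:class}

Here $A$ is only measurable. We often use that doubling gives $M_u(x,\rho r)\le(2\rho)^NM_u(x,r)$ for $\rho\ge1$.

\begin{Lemma}\label{cork}
Let $u$ be $N$-doubling in $B_1$ with $M_u(1)=1$. Let $y\in B_{1/2}$ and $\delta\le1/4$. Then $M_u(y,\delta)\ge(\delta/8)^N$, and $B_\delta(y)$ contains a ball of radius $c\delta/N$ on which $|u|\ge8^{-N}M_u(y,\delta)$.
\end{Lemma}
\begin{proof}
We have $M_u(y,\frac14)\ge2^{-N}M_u(\frac y2,\frac14)\ge2^{-2N}M_u(\frac14)\ge2^{-4N}$, which gives the first claim. Let $z$ maximize $|u(z)|(\delta-|z-y|)^N$ in $B_\delta(y)$, and put $\sigma=\delta-|z-y|$. Then $\sigma^N|u(z)|\ge(\delta/4)^NM_u(y,\delta)$. Hence $\sigma\ge\delta/4$ and $|u(z)|\ge4^{-N}M_u(y,\delta)$. By maximality $|u|\le4|u(z)|$ in $B_{\sigma/N}(z)$. De Giorgi's estimate now gives $|u|\ge|u(z)|/2$ in $B_{c\sigma/N}(z)$.
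\end{proof}

For $a\in\R$ set $f_a=|u|(w-a)^+$, extended by zero on $Z(u)$. This function is continuous and solves \eqref{eq} where it is positive, so it is a subsolution. The next lemma is a quantitative form of an iteration used in \cite{BB,DS2}.

\begin{Lemma}\label{thin}
There is $\kappa=\kappa(n,\lambda,\Lambda)$ with the following property. Let $u$ be as in Lemma \ref{cork}, $y\in B_{1/4}\setminus Z(u)$ and $\tau>0$. Let $j\ge1$ be an integer with $\sigma:=jN^\kappa\tau^{1/N}\le1/4$. If $w\le a$ on $B_\sigma(y)\cap\{|u|\ge\tau\}$, then
\[
w(y)\le a+4^{-j}\tau^{-1}\sup_{B_\sigma(y)}f_a .
\]
\end{Lemma}
\begin{proof}
Suppose that $f_b=0$ on $B_\rho(y)\cap\{|u|\ge t\}$, where $\rho\le\sigma$, and put $\delta=64t^{1/N}$. By Lemma \ref{cork}, each ball of radius $\delta$ in $B_\rho(y)$ contains a ball of radius $c\delta/N$ where $f_b=0$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $M_{f_b}(y,\rho-4\delta)\le(1-cN^{-n})M_{f_b}(y,\rho)$. Iterating,
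\begin{equation}\label{quarter}
M_{f_b}(y,\rho-l(t))\le\tfrac14M_{f_b}(y,\rho),\qquad l(t)=CN^nt^{1/N}.
\end{equation}
After $j$ applications with $b=a$ and $t=\tau$, we have $f_a\le m_0:=4^{-j}M_{f_a}(y,\sigma)$ in the ball of radius $\rho_0=\sigma-jl(\tau)$. Put
\[
t_i=2^{-i}\tau,\quad m_i=4^{-i}m_0,\quad a_0=a,\quad a_{i+1}=a_i+m_{i+1}/t_{i+1},\quad\rho_{i+1}=\rho_i-l(t_i).
\]
Assume that in $B_{\rho_i}(y)$ we have $f_{a_i}\le m_i$, and $f_{a_i}=0$ where $|u|\ge t_i$. By \eqref{quarter}, $f_{a_i}\le m_{i+1}$ in $B_{\rho_{i+1}}(y)$, which gives the same two properties for $i+1$. Since $\sum_il(t_i)\le CN^{n+1}\tau^{1/N}$, all the $\rho_i$ are positive if $\kappa$ is large. Hence $w(y)\le\lim a_i=a+m_0/\tau$.
\end{proof}

Applying this to $\pm v$ with $j=1$, $\tau=(4N^\kappa)^{-N}$ and $a=M_v(1)/\tau$, we obtain the following.

\begin{Corollary}\label{bounded}
If $u$ is $N$-doubling in $B_1$, then $|w|\le N^{CN}M_v(1)/M_u(1)$ in $B_{1/4}\setminus Z(u)$.
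\end{Corollary}

If $u\in\mathcal D_N$ and $x_0\in B_{2/3}$, a chain of balls gives $M_u(x_0,\frac1{12})\ge C^{-N}$. Moreover $M_v(\frac34)\le C\|v\|_{L^2(B_1)}$. So Corollary \ref{bounded} proves Theorem \ref{range}(i).

For continuous $A$ we work near a fixed $x_0\in B_{1/2}$. We substitute $x\mapsto x_0+cA(x_0)^{1/2}x$, multiply $N$ by a constant, and divide $v$ by $\sup_{B_{2/3}}|w|$. This reduces matters to the situation
\begin{equation}\label{star}
A(0)=I,\qquad u\text{ is $N$-doubling in }B_1,\qquad|w|\le1\text{ in }B_1\setminus Z(u).
\end{equation}

\section{Good radii and the improvement step}\label{s:step}

We assume \eqref{star} and write $\omega(r)=\sup_{B_r}|A-I|$.

\subsection{Polyharmonic replacements}
The replacements in the next lemma are those of \cite{Vit}.

\begin{Lemma}\label{replace}
Let $f$ be a solution in $B_{2r}\subset B_1$, with $\omega(2r)\le c$.
\begin{enumerate}
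\item[(i)] There is a harmonic $f^*$ in $B_r$ with $M_{f-f^*}(r)\le C\omega(2r)M_f(2r)$.
\item[(ii)] If $\|A\|_{\mathcal C^s}\le L$ and $r\le c$, there is $f^*$ with $\Delta^pf^*=0$ in $B_r$, $p=p(s)$, and $M_{f-f^*}(r)\le Cr^sM_f(2r)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Rescale $B_r$ to $B_1$ and fix $q>n$. Since $A$ is close to $I$, we have $\|f\|_{W^{1,q}(B_1)}\le CM_f(2)$ by \cite{Mey}. For a bounded matrix $E$, let $T_E\phi\in W_0^{1,q}(B_1)$ solve $\Delta T_E\phi=-\dv(E\nabla\phi)$. Then $\|T_E\|\le C\|E\|_\infty$ on $W^{1,q}$. The function $f_0=f-T_{A-I}f$ is harmonic, which proves (i).

For (ii), write $A-I=\Pi+E$, with $\Pi$ a polynomial of degree at most $\lfloor s\rfloor$, $|E|\le Cr^s$ and $|\Pi|\le Cr^\gamma$, $\gamma=\frac12\min\{s,1\}$. Take $j\ge s/\gamma$ and $f^*=\sum_{i<j}T_\Pi^if_0$. Then $f-f^*=T_\Pi^jf+\sum_{i<j}T_\Pi^iT_Ef$ has the required size. Finally, $T_\Pi$ raises the order of polyharmonicity by at most $\lfloor s\rfloor+1$.
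\end{proof}

If $\Delta^pf=0$ in $B_\rho$, then $f$ is the sum of its homogeneous Taylor parts $f_k$, and
\begin{equation}\label{taylor}
\rho^k\|f_k\|_\Sp\le C(1+k)^{p+n}M_f(\rho).
\end{equation}
Indeed, let $\rho=1$. By Almansi's decomposition, the projection of $f(r\,\cdot)$ on the spherical harmonics of degree $l$ is $r^l$ times a polynomial in $r^2$ of degree less than $p$. This polynomial is bounded in $L^2(\Sp)$ by $CM_f(1)$ for $1-\frac1{l+2}<r<1$. So its coefficients have $L^2$ norm at most $C(1+l)^pM_f(1)$, and \eqref{taylor} follows.

\subsection{Counting bad radii}
Let $H(r)^2$ be the mean of $u^2$ over $B_r$. Given $R>1$, put $\nu(r)=\log_R(H(Rr)/H(r))$. We call $r$ \emph{good} if $\nu(r)$ and $\nu(r/R)$ lie in the same interval $I_d=[d-\frac18,d+\frac18]$, with $d\ge0$ an integer. The next lemma is a form of the familiar pinching of the frequency near integers; compare \cite{NV,HJ}.

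\begin{Lemma}\label{count}
Let $R\ge C$, $2Rr_0\le1$ and $\omega(2Rr_0)\le R^{-5N}$. Then all but $C_*N$ of the radii $r_0R^{-j}$, $j\ge0$, are good, where $C_*$ is an absolute integer. If $r\le r_0$ is good, then $d\le2N$, and the harmonic replacement $h^*$ of $u$ in $B_{Rr}$ satisfies
\begin{equation}\label{pinch}
\|h^*_k\|_{L^2(B_r)}\le CR^{1/8-|k-d|}\|h^*_d\|_{L^2(B_r)}\qquad\text{for all }k.
\end{equation}
\end{Lemma}
\begin{proof}
Since $H(r)\le M_u(r)\le CH(2r)$, doubling gives $-1\le\nu\le2N$. It also gives $M_{u-h^*}(Rr)\le R^{-N}H(r/R)$. So the numbers $\nu_+,\nu_-$ obtained from $\nu(r),\nu(r/R)$ on replacing $u$ by $h^*$ differ from them by at most $C/R$.

Let $p_k=\|h_k^*\|^2_{L^2(B_r)}/\|h^*\|^2_{L^2(B_r)}$. By orthogonality,
\[
\sum p_k=1,\qquad\sum p_kR^{\pm2k}=R^{\pm2\nu_\pm}.
\]
If $r$ is good, then $p_k\le CR^{1/4-2|k-d|}$. Hence $p_d\ge\frac12$, and \eqref{pinch} follows.

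In general $\nu_-\le\nu_+$ by the Cauchy--Schwarz inequality. The indices outside $[\nu_--\frac1{50},\nu_++\frac1{50}]$ carry mass at most $2R^{-1/25}<1$, so this interval contains an integer $d\ge0$. Thus $r$ is good if $\nu_+-\nu_-\le\frac1{20}$, and at a bad radius $\nu(r/R)\le\nu(r)-\frac1{25}$.

It follows that the sequence $\nu(r_0R^{-j})$ can increase only inside one $I_d$, and that a bad step starting in $I_d$ leaves it forever. So at most $25$ bad steps start in each interval $[d-\frac18,d+\frac78)$, $-1\le d\le2N$.
\end{proof}

\subsection{The improvement step}
From now on $K$ is the constant of Theorem \ref{division}, $D\ge16N$ is a large integer, and
\[
R=D^{8K}.
\]
The constants $C$ do not depend on $D$.

\begin{Proposition}\label{step}
Let $p,k\ge1$ be integers, and let $D$ be large in terms of them. Let $r$ be good, with $2Rr\le1$ and $\omega(2Rr)\le R^{-2D}$. Let $f$ be continuous in $B_{Rr}$ and vanish on $Z(u)$. Suppose that, for some $E>0$,
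\begin{enumerate}
\item[(a)] $M_f(\rho r)\le EM_u(\rho r)$ for $1\le\rho\le R$;
\item[(b)] $M_{f-f^*}(Rr)\le R^{-D}EM_u(r)$ for some $f^*$ with $\Delta^pf^*=0$ in $B_{Rr}$.
\end{enumerate}
Then there is a real polynomial $q$ of degree at most $k$ such that, in $B_{r/(200D)}$, we have $|q|+r|\nabla q|\le D^CE$ and
\begin{equation}\label{improve}
|f-qu|\le D^CE\Big[\big((|x|/r)^{k+1}+D^{-D/(4N)}\big)|u|+D^{-D/4}M_u(r)\Big].
\end{equation}
Here $C$ depends only on $n,p,k$.
\end{Proposition}
\begin{proof}
Rescale so that $r=1$. The harmonic replacement $h^*$ of $u$ satisfies $M_{u-h^*}(R)\le R^{-D}M_u(1)$. Multiply $u,f,f^*$ by a constant so that $U=h_d^*$ has $\|U\|_\Sp=1$. By \eqref{pinch},
\[
\|h_j^*\|_\Sp\le C(1+j)^nR^{1/8-|j-d|}.
\]
Let $h=\sum_{j\le D}h_j^*$. Recall that $d\le D/8$ and $D^K=R^{1/8}$. Summing over $j$, we find for $1\le\rho\le D^K$ that
\[
\|h-U\|_\rho\le\tfrac12D^{-K}\rho^d,\qquad\tfrac12\rho^d\le M_u(\rho)\le2\rho^d,\qquad M_{u-h}(2)\le D^{-KD}.
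\]

Put $E'=D^{K+p+n+2}E$, and let $g$ be the Taylor polynomial of degree $D$ of $f^*/E'$. By (a) and (b), $M_{f^*}(\rho)\le3E\rho^d$ for $1\le\rho\le D^K$. So \eqref{taylor} gives $\|g\|_\rho\le\frac12D^{-K}\rho^d$ in this range. Also $M_{f^*}(R)\le4E(2R)^N$. Using \eqref{taylor} in $B_R$ for the terms of degree larger than $D$, we get $|f/E'-g|\le D^{-KD}$ in $B_2$. In particular $|g|\le D^{-KD}$ on $Z(u)\cap B_2$.

Thus Theorem \ref{division}(ii) applies. Let $q$ be the real part of the Taylor polynomial of degree $k$ of $E'Q$. The claims follow from Cauchy's estimates and $d\le2N$.
\end{proof}

\section{Schauder estimates for the ratio}\label{s:schauder}

\begin{proof}[Proof of Theorem \ref{range}(iii)]
Assume \eqref{star}. Put $k=\lfloor s\rfloor+1$ and $D=mN^2$. The large integers $m'$ and $m$ are chosen below, in this order. By Lemma \ref{count} there are good radii $\rho_0>\rho_1>\cdots$ with
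\[
\rho_0\ge R^{-CD},\qquad\rho_0^s\le R^{-4D},\qquad\omega(2R\rho_0)\le R^{-2D},\qquad R^{-(m'+C_*)N}\le\frac{\rho_{i+1}}{\rho_i}\le R^{-m'N}.
\]
Set $\Phi_0=(4R)^N\rho_0^{-s-1}$ and $\Phi_{i+1}=(1+R^{3D}\rho_i^s)\Phi_i$. Then $\Phi_i\le C\Phi_0\le N^{CN^2}$.

\emph{Step 1: iteration.} We construct polynomials $\ell_i$ of degree at most $k$ such that
\begin{equation}\label{ind}
M_{v-\ell_iu}(2R\rho_i)\le\Phi_i\rho_i^{s+1}M_u(\rho_i),\qquad M_{\nabla\ell_i}(2R\rho_i)\le R^{-2D}\Phi_i .
\end{equation}
We can take $\ell_0=0$. Given $\ell_i$, we apply Proposition \ref{step} with $r=\rho_i$, $f=v-\ell_iu$ and $E=\Phi_i\rho_i^{s+1}$. Condition (a) follows from \eqref{ind}. For (b), write
\begin{equation}\label{split}
f=(v-\ell_i(0)u)-(\ell_i-\ell_i(0))u
\end{equation}
and apply Lemma \ref{replace}(ii) in $B_{R\rho_i}$ to the solutions $v-\ell_i(0)u$ and $u$. We obtain a function $f^*$, polyharmonic of order at most $p(s)+k$, with
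\[
M_{f-f^*}(R\rho_i)\le C(R\rho_i)^s\big(E+R^{1-2D}(4R)^N\rho_i\Phi_i\big)M_u(\rho_i)\le R^{-D}EM_u(\rho_i).
\]

Let $\ell_{i+1}=\ell_i+q$. The bound on $\nabla q$ gives the second inequality in \eqref{ind} for $i+1$. With $\theta=\rho_{i+1}/\rho_i$, doubling and \eqref{improve} give
\[
\frac{M_{v-\ell_{i+1}u}(2R\rho_{i+1})}{\Phi_i\rho_{i+1}^{s+1}M_u(\rho_{i+1})}\le\frac{D^C}{\theta^{s+1}}\Big[(4R)^N(2R\theta)^{k+1}+(4R)^ND^{-mN/4}+\Big(\frac2\theta\Big)^ND^{-mN^2/4}\Big].
\]
Since $k>s$, the first term contributes at most $\frac13$ if $m'$ is large, whatever $m$ is. Since $\theta^{-1}\le D^{8K(m'+C_*)N}$, the same holds for the other two terms if $m$ is large. This proves \eqref{ind}.

\emph{Step 2: conclusion.} We use doubling for the intermediate radii, take $\ell=0$ for radii above $\rho_0$, and return to the original variables. For every $x\in B_{1/2}$ and $r\le c$ we get a polynomial $\ell_{x,r}$ of degree at most $k$ with
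\[
M_{v-\ell_{x,r}u}(x,r)\le N^{CN^2}r^{s+1}M_u(x,r).
\]
By Lemma \ref{cork}, polynomials $q$ of degree at most $k$ satisfy $M_q(y,r)\le C^NM_{qu}(y,r)/M_u(y,r)$. Hence
\[
|\ell_{y,r}-\ell_{x,2r}|\le N^{CN^2}r^{s+1}\quad\text{in }B_r(y),\qquad\text{whenever }|x-y|\le r.
\]
Taking $x=y$, we see that $\ell_{y,2^{-i}r}(y)$ converges with error $N^{CN^2}(2^{-i}r)^{s+1}$. The limit is $w(y)$ if $u(y)\ne0$, and we use it to define $w$ on $Z(u)$. Then $|w-\ell_{x,2r}|\le N^{CN^2}r^{s+1}$ in $B_r(x)\cap B_{1/2}$, as required.
\end{proof}

\section{H\"older and Lipschitz estimates for the ratio}\label{s:lip}

We now measure the excess in the supremum norm, which cannot increase across bad radii. This allows us to take $D$ proportional to $N$. Assume \eqref{star}, and for affine $\ell$ put $e(\ell,r)=\sup_{B_r\setminus Z(u)}|w-\ell|$.

\begin{Lemma}\label{supstep}
There is $C$ such that, for every integer $i\ge1$, the following holds if $m$ is large, $D=mN$ and $\theta=R^{-i}$. Let $r$ be good, with $2Rr\le1$ and $\omega(2Rr)\le R^{-2D}$. Let $\ell$ be affine, and let $E>0$ satisfy $E\ge e(\ell,2Rr)+\theta r|\nabla\ell|$. Then there is an affine $\ell'$ with
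\[
|\nabla\ell'-\nabla\ell|\le D^CE/r,\qquad e(\ell',\theta r)\le D^C\theta^2E .
\]
\end{Lemma}
\begin{proof}
Normalize so that $r=1$ and $M_u(1)=1$. The function $f=v-\ell u$ satisfies (a) of Proposition \ref{step}. By the splitting \eqref{split} and Lemma \ref{replace}(i), it is within $CR^{1-2D}\theta^{-1}(4R)^NE\le R^{-D}E$ of a biharmonic function in $B_R$. Take $k=1$, $\ell'=\ell+q$ and $\tau=D^{-D/8}$. For large $m$, \eqref{improve} gives
\[
|w-\ell'|\le D^C\theta^2E\qquad\text{in }B_{2\theta}\cap\{|u|\ge\tau\}.
\]
We also have $|w-\ell'|\le D^CE$ in $B_{2\theta}\setminus Z(u)$, and $|\nabla\ell'|\le D^CE/\theta$.

Let $y\in B_\theta\setminus Z(u)$. We use Lemma \ref{thin} with $j=D$, so that $\sigma=N^\kappa D^{1-m/8}\le\theta^3$ for large $m$. Its hypothesis holds with $a=\ell'(y)+D^C\theta^2E$. In $B_\sigma(y)$ the function $f_a$ vanishes where $|u|\ge\tau$, so $f_a\le\tau D^CE$. Thus $w(y)\le a+4^{-D}D^CE\le a+\theta^2E$. The same argument applies to $-v$.
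\end{proof}

Below, $r_j=r_0R^{-j}$, where $2Rr_0\le1$ and $\omega(2Rr_0)\le R^{-2D}$.

\subsection{Proof of Theorem \ref{range}(ii)}
We may take $r_0=r_*/(2R)$. Let $O_j$ be the oscillation of $w$ in $B_{r_j}\setminus Z(u)$. If $r_{j+2}$ is good, Lemma \ref{supstep} with constant $\ell$ gives
\[
O_{j+2+i}\le D^CR^{-i}O_j\le R^{-\alpha(i+2)}O_j,
\]
provided $i$ is large in terms of $\alpha$. Otherwise we use $O_{j+1}\le O_j$, and this happens at most $C_*N$ times. Hence $O_j\le R^{CN}(r_j/r_0)^\alpha$. Since $Z(u)$ has empty interior and the centre is arbitrary, the claim follows.\qed

\subsection{Proof of Theorem \ref{main} for $n\ge3$}
The argument works in every dimension. By Theorem \ref{range}(iii), $w$ is $C^1$ and $[\nabla w]_{C^{0,\beta/2}(B_{1/2})}\le N^{CN^2}$. Fix $i$ so that $2D^CR^2\theta\le D^{-2}$, with $C$ from Lemma \ref{supstep}, and then fix $m$. Since $A$ is H\"older continuous, we may take $r_0=N^{-CN}$.

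We follow an affine function $\ell$, an index $j$ and a bound
\[
|\nabla\ell|+\frac{e(\ell,r_j)}{\theta r_j}\le\Phi,
\]
starting from $\ell=0$, $j=0$ and $\Phi=(\theta r_0)^{-1}$. If $r_{j+2}$ is good, we apply Lemma \ref{supstep} at this radius with $E=\theta r_j\Phi$. We pass to $\ell'$ and to the index $j+2+i$, and $\Phi$ is multiplied by at most $1+2D^CR^2\theta\le1+D^{-2}$. If $r_{j+2}$ is bad, we keep $\ell$ and pass to $j+1$, and $\Phi$ is multiplied by $R$.

We stop at the first radius $\rho\le N^{-C'N^2}$, with $C'$ large. There have been at most $C'N^2$ steps, and at most $C_*N$ of them were bad. So $\Phi\le N^{CN}$, and
\[
|\nabla w(0)|\le|\nabla\ell|+\frac{2e(\ell,\rho)}\rho+N^{CN^2}\rho^{\beta/2}\le N^{CN}.
\]
Together with Theorem \ref{range}(i), this is the desired estimate.\qed

Applying the result to $v$ minus a multiple of $u$ and rescaling, we also get
\begin{equation}\label{local}
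|\nabla w(x)|\le N^{CN}r^{-1}\osc_{B_r(x)}w\qquad\text{if $u$ is $N$-doubling in }B_r(x).
\end{equation}

\subsection{Proof of Theorem \ref{main} for $n=2$}
After rescaling about a given point, $u$ is $N$-doubling in $B_1$ and $M_u(1)=1$. Let $\tilde u$ be the stream function of $u$ with $\tilde u(0)=0$, so that $\tilde u+iu$ is quasiregular. Then $\tilde u+iu=F\circ\chi$, where $F$ is holomorphic and $\chi$ is a $K_*$-quasiconformal self-map of the disc fixing $0$, with $K_*=K_*(\lambda,\Lambda)$ \cite[Chapter 16]{AIM}. The maps $\chi^{\pm1}$ are quasisymmetric and $1/K_*$-H\"older. We have $|F|\le C$ in $B_{7/8}$, and $M_{\Im F}(\frac18)\ge C^{-N}$ by Lemma \ref{cork}. The three circles inequality and quasisymmetry give the following.

\smallskip\noindent
(T) \emph{If $B_{2\rho}(\zeta)\subset B_{3/4}$ and $M_{\Im F}(\zeta,2\rho)\le C_1M_{\Im F}(\zeta,\rho)$, then $u$ is $N_1$-doubling in the ball of radius $c\rho^{K_*}$ about $\chi^{-1}(\zeta)$, and $\chi$ maps this ball into $B_\rho(\zeta)$. Here $N_1=N_1(C_1,K_*)$.}

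\smallskip
\emph{Step 1: the supremum.} We claim that $|w(0)|\le C^NM_v(1)$. If $M_{F'}(\frac18)\le M_{\Im F}(\frac18)$, then $|u(0)|\ge C^{-N}$ and we are done. Otherwise Cartan's minimum modulus theorem \cite{Lev} gives a circle $|\zeta|=t\in(\frac14,\frac12)$ on which $|F'|\ge C^{-N}$. On discs of radius $C^{-N}$ centred on this circle, with a larger $C$, the function $F'$ varies by at most a tenth of its modulus. So (T) applies, and Corollary \ref{bounded} with $N_1$ in place of $N$ gives $|w|\le C^NM_v(1)$ on the preimage of the circle. The maximum principle for the subsolutions $f_a$ extends this bound to the inside.

\emph{Step 2: the gradient.} By Step 1 we may assume $|w|\le1$ in $B_1$. Since $\nabla w$ is continuous, we may also assume $u(0)\ne0$. Write $F=\sum a_k\zeta^k$, and let $d(\rho)$ be the largest index maximizing $|a_k|\rho^k$. This function is nondecreasing, vanishes for small $\rho$, and satisfies $d(\frac12)\le CN$. Put $\rho_j=16^{-j}/2$, and call $j\ge1$ \emph{regular} if $d(\rho_{j-1})=d(\rho_{j+2})=:d$. All but $CN$ indices are regular. For regular $j$,
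\begin{equation}\label{dominant}
|F-a_d\zeta^d|\le\tfrac2{15}|a_d\zeta^d|,\qquad|\zeta F'/F-d|<1\qquad\text{for }\rho_{j+1}\le|\zeta|\le\rho_j .
\end{equation}

Let $O_j$ be the oscillation of $w\circ\chi^{-1}$ in $B_{\rho_j}$. Let $j$ be regular with $d\ge2$, and put $\mu=|a_d|(4\rho_{j+1})^d$. By \eqref{dominant}, $F$ is a $d$-sheeted covering from a subannulus onto $\{2^{-d}\mu<|F|<2^d\mu\}$. (Such coverings are also used in \cite{LM2}.) The nodal set cuts the subannulus into $2d$ pieces, and each is mapped onto a half annulus.

On each piece use the coordinates $X=\tilde u$, $Y=u$. The equation becomes $\partial_X(\det A\,\partial_Xv)+\partial_Y^2v=0$. Regard $|Y|$ as the radial variable of $\R^3$. Then $w=v/Y$ is a bounded solution of a uniformly elliptic equation in the annulus of $\R^4$ with radii $2^{\pm d}\mu$; the axis has zero capacity and is removable. Extend the coefficients by $I$, and compare $w$ with the solution in the full ball of radius $2^{d-1}\mu$ having the same boundary values. On the sphere of radius $\mu$ the two differ by at most $C4^{-d}O_j$, by the Green function bounds of \cite{LSW}. The second one oscillates there by at most $C2^{-cd}O_j$, by De Giorgi's theorem.

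Since $w$ is continuous, its oscillation along the whole curve $\{|F|=\mu\}$ is at most $Cd2^{-cd}O_j$. By the maximum principle,
\[
O_{j+1}\le Cd2^{-cd}O_j\le16^{-K_*}O_j\qquad\text{if }d\ge d_0,
\]
for a constant $d_0\ge2$. Now let $j$ be the first regular index with $d<d_0$. Then $O_j\le C^N\rho_j^{K_*}$. By \eqref{dominant}, (T) applies with $\zeta=0$ and $\rho=\rho_j/2$; for $d=0$ we use that $a_0$ is purely imaginary. Hence \eqref{local}, with $N_1$ in place of $N$, gives $|\nabla w(0)|\le CO_j\rho_j^{-K_*}\le C^N$.\qed

\section{Optimality of the constants}\label{s:ex}

For Theorem \ref{sharp}(i), take $u=ae^{kx_1}\sin kx_2$ and $v=e^{-kx_1}\sin kx_2$, where $a$ normalizes $u$. The doubling index and the frequency of $u$ are at most $Ck$, and $a\le e^{-k/3}$ for large $k$. So $\sup_{B_{1/2}}|w|\ge e^{4k/3}$, while $\|v\|_{L^2(B_1)}\le Ce^k$.

For part (ii), we place a solution $v$ inside a thin tube in which $u$ is positive but very small. The construction of $v$ adapts the alternating modes of Pli\'s, Miller, Mandache and Filonov \cite{Pli,Mil,Man,Fil}; see also \cite{KLP}. What is needed here is control of the H\"older norm and of the growth along the tube as the tube shrinks. It suffices to treat $n=3$, since we can add variables.

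Fix $q\in(1,2)$ with $q\beta<1$. For a large integer $J$ put
\[
k=J^5,\qquad m=\lfloor J^{(q-1)(1-\beta)/2}\rfloor,\qquad\rho=1/m .
\]

\begin{Lemma}\label{flat}
In $\R^3$, with coordinates $(t,x,y)$, there are a symmetric matrix $A_0$ and a $C^1$ solution $V$ of $\dv(A_0\nabla V)=0$, both $2\pi\rho$-periodic in $x$, with the following properties. Both $A_0-I$ and $V$ vanish for $|t|\ge T$, where $T\le CJ^{1-q}$, and
\[
|A_0-I|\le C/J,\qquad[A_0]_{C^{0,\beta}}\le CJ^{q\beta-1},\qquad|V|\le e^{k(1+y)},\qquad V(0)\ge e^{-k}.
\]
\end{Lemma}
\begin{proof}
We work in $t\ge0$ and then reflect evenly.

\emph{Step 1: the modes.} For $j\ge J$ let $b_j=j^4$, $l_j=j^{-q}$ and $\mu_j=j^3l_j\ge j$. Let $t_J=0$, $t_{j+1}=t_j+20l_j$ and $T=\lim t_j$. Let $\Phi_j(t)$ be affine with slope $b_j$, with $\Phi_J(0)=0$ and $\Phi_j(t_j)=\Phi_{j-1}(t_j)$. Write $s_j=(t-t_j)/l_j$, and set
\[
g_j=\Phi_j+10\mu_j(s_j^2-9)\quad(j>J),\qquad g_J=b_Jl_J\phi(s_J)+10\mu_J(s_J^2-9),
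\]
where $\phi$ is smooth and even, with $\phi(s)=|s|$ for $|s|\ge1$. Let $k_j$ be the multiple of $m$ nearest to $(b_j^2+k^2)^{1/2}$. Define
\[
X_j=e^{ky-g_j(t)}\cos(k_jx),\qquad Y_j=e^{ky-\Phi_j(t)}\cos(b_jy+kt).
\]
We call the exponential factors the amplitudes.

Let $\mathcal L=\partial_t^2+a(t)\partial_x^2+\partial_y^2$. Then $\mathcal LY_j=0$ for any $a$, and $\mathcal LX_j=0$ where $a=a_j:=((g_j')^2-g_j''+k^2)/k_j^2$. For $|s_j|\le6$ we have
\[
|a_j-1|+l_j|a_j'|\le C/j.
\]
For $j>J$ this follows from $g_j'=j^4+20j^3s_j$ and $g_j''=20j^{3+q}$. For $j=J$ it follows from $k=Jb_J$. Take $a=a_j$ for $|s_j|\le5$, cut $a-1$ off in $5\le|s_j|\le6$, and put $a=1$ elsewhere. Then $[a]_{C^{0,\beta}}\le C\sup_jj^{-1}l_j^{-\beta}\le CJ^{q\beta-1}$.

\emph{Step 2: gluing.} Let $V=\sum_j(\chi_jX_j+\tilde\chi_jY_j)$, with smooth cutoffs depending on $t$. We take $\chi_j=1$ for $|s_j|\le4$ and $\chi_j=0$ for $|s_j|\ge5$. The function $\tilde\chi_j$ rises from $0$ to $1$ in $1\le s_j\le2$ and returns to $0$ in $-2\le s_{j+1}\le-1$.

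For $|s_j|\le5$ we have $|\Phi_j-\Phi_{j-1}|\le20\mu_j$. Hence, wherever a cutoff varies near $t_j$, exactly one other mode is present. That mode is uncut, and its amplitude $\mathcal E$ exceeds the amplitude of the cut mode by a factor at least $e^j$. The gradient of every mode is at least its amplitude, and each derivative costs a factor at most $Cj^C$. So $|\nabla V|\ge\mathcal E/2$ in such a layer.

Outside the layers $\mathcal LV=0$. Inside, $\mathcal LV=\Re\big(c(t)e^{\xi x+\eta y}\big)$ with constants $\xi,\eta$ and $\Re\eta=k$. Dividing by $\eta$, we write $\mathcal LV=\dv G$, where $G$ points in the $y$ direction, is supported in the layer, and satisfies $|G|+|\nabla G|\le Cj^Ce^{-j}\mathcal E$. The symmetric matrix
\[
B=-\frac{G\otimes\nabla V+\nabla V\otimes G}{|\nabla V|^2}+\frac{G\cdot\nabla V}{|\nabla V|^4}\,\nabla V\otimes\nabla V
\]
satisfies $B\nabla V=-G$ and $|B|+|\nabla B|\le Cj^Ce^{-j}$. So $V$ solves the equation with $A_0=\operatorname{diag}(1,a,1)+B$ for $0\le t<T$.

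Near $t=0$ we have $V=X_J$, which is even in $t$, and $|g_J|\le CJ^{4-q}\le k/2$ for $|s_J|\le5$. Every other mode of index $j$ has amplitude at most $e^{ky-j}$ on the support of its cutoff, because $\Phi_j(t_j)\ge19j^{4-q}$ for $j>J$. So $V$ and $\nabla V$ tend to zero as $t\to T$, and we extend $V$ by zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
\emph{Step 1: the numerator.} Write points of $\R^3$ as $(z,y)\in\C\times\R$, and put $z=(\rho+t)e^{ix/\rho}$. In the coordinates $(t,x,y)$ the Laplacian has the matrix
\[
A_e=\operatorname{diag}\big(1+t/\rho,\ (1+t/\rho)^{-1},\ 1+t/\rho\big).
\]
Let $\psi$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Let $A$ be the push-forward of $A_0+(1-\psi(t/T))(A_e-I)$, extended by $I$, and let $v$ be the push-forward of $V$, extended by $0$. Then $\dv(A\nabla v)=0$, and both $A-I$ and $v$ are supported in $\{|z|\le2\rho\}$. Moreover,
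\[
|A-I|\le C(J^{-1}+mT),\qquad[A]_{C^{0,\beta}}\le C\big(J^{q\beta-1}+mT^{1-\beta}+m^\beta(J^{-1}+mT)\big).
\]
By the choice of $m$, both bounds tend to zero as $J\to\infty$.

\emph{Step 2: the denominator.} Let $\eps=(16\rho)^k$ and $u_0=\eps+\Re z^k$. Let $\varphi\in H_0^1(B_3)$ solve $\dv(A\nabla\varphi)=-\dv((A-I)\nabla u_0)$. By \cite[Theorem 8.16]{GT}, $|\varphi|\le Ck(2\rho)^{k-1}\le\eps/10$. So $u=u_0+\varphi$ is a solution, and $\eps/2\le u\le2\eps$ for $|z|\le8\rho$. In particular $Z(u)\subseteq Z(v)$.

We check doubling at a point $P=(z_0,y_0)\in B_1$. Suppose first that $\rho/4\le r\le1$. Since $k\rho\to\infty$, the disc $|z-z_0|<r$ contains a point with $z^k>0$ and $|z|\ge|z_0|+r/2$. Hence
\[
M_u(P,2r)\le2\eps+(|z_0|+2r)^k\le4^k\big(\tfrac\eps2+(|z_0|+\tfrac r2)^k\big)\le4^kM_u(P,r).
\]
If $r<\rho/4$ and $|z_0|\le6\rho$, the doubling ratio is at most $4$. If $r<\rho/4$ and $|z_0|>6\rho$, then $u$ is harmonic in $B_{4\rho}(P)$. The logarithmic convexity of its $L^2$ means then bounds the ratio by $CM_u(P,2\rho)/M_u(P,\rho/4)\le C4^{3k}$. So $u$ is $7k$-doubling in $B_1$.

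Finally, $\|u\|_{L^2(B_{1/2})}\ge cM_u(\frac14)\ge c8^{-k}$ and $\|v\|_{L^2(B_1)}\le Ce^{2k}$. After normalizing $u$, the ratio at the point $(\rho,0)$ is at least
\[
c8^{-k}e^{-k}\eps^{-1}\ge(cm)^k\|v\|_{L^2(B_1)}\ge\exp(ck\log k)\|v\|_{L^2(B_1)}.
\]
Given $N$, take the largest $J$ with $7J^5\le N$.
\end{proof}

\section{A stable division lemma}\label{s:div}

Here constants depend only on $n$, and not on $K$. We choose $K$ large and then $D_0$ large. We use two classical results.

The first is Banach's theorem \cite{Ban}: on a real Euclidean space, a symmetric multilinear form has the same norm as the associated homogeneous polynomial. It gives $|q(x+iy)|\le\|q\|_\Sp(|x|+|y|)^k$ for real $q$ homogeneous of degree $k$. Hence real polynomials $f$ of degree at most $D$ satisfy
\begin{equation}\label{bern}
|f(t(x+\zeta))|\le5\|f\|_{|t|}\qquad\text{for }t\in\C,\ x\in\Sp,\ \zeta\in\C^n,\ |\zeta|\le1/D .
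\end{equation}

The second is the Ohsawa--Takegoshi theorem \cite{OT}. Let $\Omega\subset\C^n$ be bounded and pseudoconvex, $\Sigma$ a complex hyperplane, and $\varphi$ plurisubharmonic in $\Omega$. Then every holomorphic $p$ on $\Omega\cap\Sigma$ for which the right-hand side below is finite has a holomorphic extension $P$ with
\[
\int_\Omega|P|^2e^{-\varphi}\le C(\operatorname{diam}\Omega)^2\int_{\Omega\cap\Sigma}|p|^2e^{-\varphi}.
\]

\subsection{Proof of Theorem \ref{division}(i)}
Put $\eta=D^{-D}$ and $\Theta=|h|+|g|$, so that $\log\Theta$ is plurisubharmonic. Fix $x_*\in\Sp$ with $|U(x_*)|=1$. Suppose that $|g(z_0)|>\max\{|h(z_0)|,\eta\}$ for some $z_0\in\Bc_3$; note that $z_0\ne x_*$. We shall construct a function which essentially has degree less than $d$ and is small on $Z(U)$, and show that this is impossible. Put $\rho=D^{4n+6}$.

\emph{Step 1: removing a zero.} Let $z(t)=z_0+te$, $|e|=1$, be the complex line through $z_0$ and $x_*$. The polynomial
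\[
p(t)=\frac1t\Big(h-\frac{h(z_0)}{g(z_0)}\,g\Big)(z(t))
\]
satisfies $|p|\le\Theta/|t|$, and $|p|\ge\frac18$ at $x_*$. We claim that
\begin{equation}\label{line}
\int_{|t|<4\rho}|p|^2\Theta^{-2-1/D}\le D^3 .
\end{equation}
We have $\Theta\le2\cdot8^D$ in $\Bc_5$. So in the disc $|t|\le8^{-D-1}\eta$ we have $|p|\le2\cdot8^D$ and $\Theta\ge\eta/2$, and this disc contributes at most $C\eta^{-1/D}=CD$.

Next write $g(z(t))=g(z_0)\prod_j(1-t/t_j)$, with at most $D$ factors. The mean of $|1-t/t_j|^{-1}$ over any disc centred at $0$ is at most $4$. By H\"older's inequality, the mean of $|g(z(t))|^{-1/D}$ is at most $4\eta^{-1/D}$. Since $|p|^2\Theta^{-2-1/D}\le|t|^{-2}|g|^{-1/D}$, each dyadic annulus contributes at most $CD$. There are at most $CD\log D$ annuli, and \eqref{line} follows.

We apply the extension theorem $n-1$ times, with $\varphi=(2+1/D)\log\Theta$. This gives a holomorphic $P$ in $\Bc_{3\rho}$ with
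\begin{equation}\label{ext}
|P(x_*)|\ge\tfrac18,\qquad\int_{\Bc_{3\rho}}|P|^2\Theta^{-2-1/D}\le C\rho^{2n-2}D^3 .
\end{equation}

\emph{Step 2: $P$ is not small on $Z(U)$.} Let $x\in\Sp$ and $|t|=\rho$. By \eqref{bern}, $\Theta\le10\rho^d$ in $\Bc_{\rho/D}(tx)$. The mean value inequality and \eqref{ext} give $|P(tx)|^2\le CD^{2n+3}\rho^{2d-1}$. By Cauchy's estimate in $t$, the homogeneous parts of $P$ satisfy
\[
\sum_{k\ge d}\|P_k\|_\Sp\le CD^{n+2}\rho^{-1/2}=CD^{-n-1}.
\]
So $P^-=\sum_{k<d}P_k$ has $|P^-(x_*)|\ge\frac1{10}$. In particular $d\ge1$.

Let $\mu$ be the maximum of $|P^-|$ on $\Sp\cap Z(U)$, and put $F=(|P^-|-\mu)^+$ and $\lambda_k=k(k+n-2)$. In each nodal domain of $U$ on $\Sp$, the function $|U|$ is a positive Dirichlet eigenfunction with eigenvalue $\lambda_d$, and $F$ vanishes on the boundary. Therefore, with $L^2$ norms taken for the normalized measure on $\Sp$,
\[
\lambda_d\|F\|_2^2\le\|\nabla_\Sp F\|_2^2\le\|\nabla_\Sp P^-\|_2^2\le\lambda_{d-1}\|P^-\|_2^2 .
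\]
Since $\lambda_{d-1}/\lambda_d\le1-1/d$ and $\|P^-\|_2\le\mu+\|F\|_2$, we get $\mu\ge\|P^-\|_2/(2d)$. Also $\|P^-\|_\Sp\le Cd^{(n-1)/2}\|P^-\|_2$, so $\mu\ge cD^{-n}$. Thus $|P(x_1)|\ge cD^{-n}$ at some point $x_1\in\Sp\cap Z(U)$.

In $\Bc_{1/D}(x_1)$ we have $\Theta\le10$, so \eqref{ext} gives $|\nabla P|\le D^C$ in $\Bc_{1/(2D)}(x_1)$. Hence $|P|\ge cD^{-n}$ in a ball of radius $D^{-C}$ about $x_1$. Using \eqref{ext} again, we find $a=a(n)\ge1$ such that
\begin{equation}\label{integrable}
\int_{\Bc_{D^{-a}}(x_1)}\Theta^{-2-1/D}\le D^a .
\end{equation}

\emph{Step 3: a nondegenerate zero.} Put $\sigma=D^{-a-n-2}$, and let $T$ be the Taylor polynomial of degree $n$ of $U$ at $x_1$. By \eqref{bern} and Cauchy's estimates, if $K$ is large then
\[
|h-T|+|g|\le C(D\sigma)^{n+1}+5D^{-K}\le C\sigma^nD^{-a-1}\qquad\text{in }\Bc_\sigma(x_1).
\]
On the other hand, \eqref{integrable} gives $\sup_{\Bc_\sigma(x_1)}\Theta\ge c\sigma^nD^{-a/2}$. Hence $M=\sup_{\Bc_\sigma(x_1)}|T|$ satisfies $\sigma^nD^{-a}\le M\le6$. Write $\tilde f(\zeta)=f(x_1+\sigma\zeta)/M$. Then
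\[
|\tilde h-\tilde T|+|\tilde g|\le C/D\qquad\text{in }\Bc_1 .
\]

The polynomial $\tilde T$ is real and harmonic, has degree at most $n$, vanishes at $0$, and has supremum $1$ in $\Bc_1$. By Hopf's lemma, every such polynomial has a zero in $B_{1/2}$ at which its gradient does not vanish. These polynomials form a compact family, so the zero can be chosen with $|\nabla\tilde T|\ge c$. We move this zero to the origin, rotate, and apply the implicit function theorem. We obtain a holomorphic $\psi$ on a polydisc $\mathbb P\subset\C^{n-1}$ of radius $c$, real at real points, such that $\tilde h(\zeta',\psi(\zeta'))=0$ and $|\partial_n\tilde h|\ge c$ within distance $c$ of the graph of $\psi$.

\emph{Step 4: the contradiction.} Put $\eps=D^{-KD/2}$, which is at least $D^{-KD}/M$ for large $K$. For real $\zeta'\in\mathbb P$, the function $\tilde u(\zeta',\cdot)$ changes sign within $C\eps$ of $\psi(\zeta')$. Hence $|\tilde g(\zeta',\psi(\zeta'))|\le C\eps$. The two constants theorem, applied in one variable at a time, gives $|\tilde g(\zeta',\psi(\zeta'))|\le C\eps^\gamma$ for all complex $\zeta'\in\frac12\mathbb P$, with $\gamma=\gamma(n)>0$. So $\tilde\Theta\le C\eps^\gamma$ on the set
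\[
\{\zeta'\in\tfrac12\mathbb P,\ |\zeta_n-\psi(\zeta')|<\eps^\gamma\},
\]
which has volume $c\eps^{2\gamma}$. It follows that
\[
\int_{\Bc_\sigma(x_1)}\Theta^{-2-1/D}\ge c\sigma^{2n}\eps^{-\gamma/D}=c\sigma^{2n}D^{\gamma K/2}.
\]
For large $K$ this contradicts \eqref{integrable}.\qed

\subsection{Proof of Theorem \ref{division}(ii)}
Fix $z\in\Bc_{1/(100D)}$. By \eqref{bern} and the Schwarz lemma,
\[
|h(z+tx_*)-U(x_*)t^d|\le\tfrac12|t|^d\qquad\text{for }1\le|t|\le2 .
\]
So $t\mapsto h(z+tx_*)$ has exactly $d$ zeros $t_j$ in $|t|\le2$, all of them in $|t|<1$. Put $\phi(t)=(g/h)(z+tx_*)$ and
\[
Q(z)=\frac1{2\pi i}\oint_{|t|=2}\phi(t)\,\frac{dt}t .
\]
Then $Q$ is holomorphic, and $|Q|\le1$ by (i). If $d=0$, then $Q=g/h$ and we are done.

Let $d\ge1$, and let $b(t)=\prod_j2(t-t_j)/(4-\bar t_jt)$. By the maximum principle, $2^{d-1}\le|h(z+tx_*)/b(t)|\le2^{d+1}$ for $|t|\le2$. So (i) gives $|\phi|\le1$ on $W=\{|t|\le2:|b(t)|\ge2\eta\}$. The set $W$ contains every point of the disc at distance at least $\delta=3(2\eta)^{1/d}\le6D^{-D/d}$ from all the $t_j$.

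Let $F$ be the sum of the principal parts of $\phi$, so that $Q(z)=(\phi-F)(0)$. Write $F$ as a Cauchy integral over the boundary of the union of the discs $|t-t_j|<\delta$. This gives $|F|\le2d\delta\le1$ on $|t|=2$. Hence $|\phi-F|\le2$ in the whole disc, and $|F|\le3$ on $W$. Comparing $\log|F|$ with the harmonic function $\log|b|$ on $W$, we obtain
\[
|F(0)|\le3(2d\delta)^{1/2}\le D^{1-D/(2d)}\qquad\text{if }|b(0)|\ge(2\eta)^{1/2}.
\]
In this case $g(z)-Q(z)h(z)=F(0)h(z)$ has the required size. Otherwise $|h(z)|\le2^{d+1}(2\eta)^{1/2}$, and (i) gives $|g(z)-Q(z)h(z)|\le2|h(z)|+\eta\le D^{-D/4}$.\qed

\end{document}
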